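\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}

\title{Short proofs for long-range models in 1D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two classical results on Bernoulli percolation, FK
percolation and Potts models on $\Z$ with interaction $\beta/r^2$. For every
$\beta>1$, there is long-range order once the nearest-neighbour coupling is
strong enough, and the order parameter $\theta$ always satisfies $\theta=0$ or
$\beta\theta^2\ge1$. The first result is obtained by induction on the length of
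an interval, the second from Jensen's inequality. No renormalization inequality
is iterated, and the same arguments cover all $q\ge1$.
\end{abstract}

\maketitle

\section{Setting}

Dyson \cite{Dys69} proved that the Ising chain with couplings $|x-y|^{-s}$ orders
at low temperature when $1<s<2$. At the borderline $s=2$, the energy and the
entropy of a domain wall are both logarithmic, and Thouless \cite{Tho69}
predicted that the magnetization appears with a jump. The existence of a
transition in this case is due to Fr\"ohlich and Spencer \cite{FS82}. The sharp
condition $\beta>1$ and the jump were established for percolation and Potts
models in \cite{NS86,AN86,ACCN88,IN88}.

Duminil-Copin, Garban and Tassion \cite{DGT24} later derived these results from
two renormalization inequalities, and theirs are the simplest proofs we know of.
Their scheme was recently extended to irregular couplings in \cite{WLCY26}. A
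multi-scale proof of oriented percolation is given in \cite{MSV10}, and the
preprint \cite{Bha26} addresses the exact size of the jump for the Ising model.

This note gives simpler proofs of the theorems of \cite{DGT24}. To prove order,
we show that one fixed property holds with the same high probability for
intervals of all lengths. This removes the growing scale ratios and the
decreasing sequence of densities used in \cite{DGT24}. To prove the jump, we
compare the energy and the entropy of a cut point in a single inequality. This
replaces the recursion for crossing probabilities and the exploration behind it.
We first treat Bernoulli percolation, using only four elementary properties of
the measure. For FK percolation it then suffices to check these properties.

Several ingredients are borrowed. The logarithmic bound \eqref{eq:energy} on the
interaction between two dense clusters is also the basic estimate of
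\cite{NS86,DGT24}. The bridges of Section~\ref{sec:ii}, which produce the factor
$\theta^2$, are a variant of those of \cite{DGT24} and go back to ideas of
\cite{AN86}. The product bound in Lemma~\ref{lem:cost} and the argument of
Lemma~\ref{lem:rare} are also adapted from \cite{DGT24}. The comparison of energy
and entropy is that of Thouless; a different way of averaging it over scales
appears in \cite{WLCY26}. Finally, \eqref{eq:kraft} is a form of Kraft's
inequality from coding theory.

Throughout, $\beta,\lambda>0$, and an \emph{edge} is a pair $e=\{x,y\}$ of
distinct integers. Its coupling $K_e$ and its parameter $p_e$ are
\[
K_{x,y}:=\begin{cases}\beta/|x-y|^2&\text{if }|x-y|\ge2,\\
\lambda&\text{if }|x-y|=1,\end{cases}
\qquad\qquad p_e:=1-\exp(-K_e).
\]

\section{Long-range Bernoulli percolation}\label{sec:bernoulli}

\subsection{Statement of the result}

Declare each edge $e$ open with probability $p_e$ and closed otherwise,
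independently of the other edges. Write $\theta(\beta,\lambda)$ for the
probability that the open cluster of the origin is infinite.

\begin{theorem}\label{thm:perco}
Long-range Bernoulli percolation satisfies the following.
\begin{itemize}
\item[(i)] If $\beta>1$, then $\theta(\beta,\lambda)>0$ for all sufficiently
large $\lambda$.
\item[(ii)] For all $\beta,\lambda>0$, either $\theta(\beta,\lambda)=0$ or
$\beta\,\theta(\beta,\lambda)^2\ge1$.
\end{itemize}
\end{theorem}

Item (i) is due to Newman and Schulman \cite{NS86}, and item (ii) to Aizenman and
Newman \cite{AN86}. The origin is isolated with positive probability, so (ii)
excludes percolation for $\beta\le1$. It also forces $\theta$ to jump at the
transition.

\subsection{Notation}

All intervals are intervals of $\Z$. An edge is \emph{inside} a set if both of
its endpoints belong to the set. Clusters \emph{in} a set use only the open edges
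inside it, and $\mathcal C_x$ is the cluster of $x$ in $\Z$. For disjoint finite
sets $A$ and $B$, put $K(A,B):=\sum_{x\in A,\,y\in B}K_{x,y}$. An event is
\emph{local} if it depends on finitely many edges. The letter $\eta$ always
denotes an event that prescribes the states of finitely many edges (possibly
none), which are said to be \emph{revealed} by $\eta$.

The proofs use only the following properties of the law $\P$ of the
configuration, in which $q\ge1$ is a constant.
\begin{itemize}
\item[(P1)] Let $A$ and $B$ be disjoint finite sets. If $\eta$ reveals no edge
between $A$ and $B$, and each of the two sets is connected by the open edges of
$\eta$, then
\[
\P[\text{no open edge joins $A$ to $B$}\mid\eta]\le q\,e^{-K(A,B)}.
\]
\item[(P2)] If $\eta$ does not reveal $e$, then
$\P[e\text{ is open}\mid\eta]\le p_e$.
\item[(P3)] Under $\P[\,\cdot\mid\eta]$, increasing local events are positively
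correlated (and hence so are decreasing ones).
\item[(P4)] $\P$ is translation invariant and mixing.
\end{itemize}
For Bernoulli percolation they hold with $q=1$, by independence and the Harris
inequality. We keep the letter $q$ so that the proofs apply without change in
Section~\ref{sec:FK}, and we write $\theta:=\P[|\mathcal C_0|=\infty]$.

\subsection{Proof of Theorem~\ref{thm:perco}(i)}\label{sec:i}

We follow the cluster of $0$ from left to right and consider the last point $n$
at which it is dense. The edge $\{n,n+1\}$ must be closed, which costs
$e^{-\lambda}$. Moreover, the cluster must miss the dense clusters that, by
induction, lie to the right of $n$. When $\beta>1$, the cost of doing so is
summable in $n$.

Fix $\beta>1$, and then an integer $M\ge10$ so large that
\begin{equation}\label{eq:M}
q\,(9/M)^{\beta\rho}\le\frac1{4M},\qquad\text{where }\rho:=1-\frac2M .
\end{equation}
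This is possible because $\beta\rho\to\beta>1$ as $M\to\infty$. For an interval
$I=[a,b]$, let $\mathbf C(I)$ be the cluster of $b$ in $I$. Call $I$ \emph{good}
if
\[
a\in\mathbf C(I)\qquad\text{and}\qquad
|\mathbf C(I)\cap(b-j,b]|\ge\rho j\quad\text{for all }1\le j\le|I|,
\]
and \emph{bad} otherwise.

\begin{lemma}\label{lem:good}
Assume that $\delta:=4Mq\,e^{-\lambda}$ is at most $1/(4M^2)$. For every finite
interval $I$ and every $\eta$ that reveals no edge inside $I$,
\[
\P[I\text{ is bad}\mid\eta]\le\delta .
\]
\end{lemma}

\begin{proof}
We use induction on $|I|$. Singletons are good. Label the vertices so that
$I=[0,t]$, and let $N$ be the largest $n\le t$ for which $[0,n]$ is good. For
$0\le n<t$, let $k(n)$ be the largest integer $k$ with $M^k\le\min\{n+1,t-n\}$.
We claim that
\begin{equation}\label{eq:claim}
\P[N=n\mid\eta]\le q\,e^{-\lambda}\,(2M)^{-k(n)} .
\end{equation}
Since $k(n)=k$ for at most $2M^{k+1}$ values of $n$, the claim completes the
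induction:
\[
\P[I\text{ is bad}\mid\eta]=\P[N<t\mid\eta]
\le q\,e^{-\lambda}\sum_{k\ge0}2M^{k+1}(2M)^{-k}=\delta .
\]

To prove \eqref{eq:claim}, reveal the edges inside $[0,n]$. We may assume that
this interval is good, and we set $A:=\mathbf C([0,n])$. Next, reveal
$\{n,n+1\}$. If this edge is open, then $[0,n+1]$ is good and $N\ne n$. By (P1),
it is closed with conditional probability at most $qe^{-\lambda}$.

For $L=M^i$ with $0\le i<k(n)$, consider the disjoint intervals
\[
I_L:=(n+L,\,n+ML]\subset I,\qquad\text{and put }B_L:=\mathbf C(I_L).
\]
Say that $L$ \emph{succeeds} if
\begin{itemize}
\item[(a)] $I_L$ is good and $|I_L\setminus B_L|\le L$, and
\item[(b)] an open edge joins $A$ to $B_L$.
\end{itemize}
In this case $\mathbf C([0,n+ML])$ contains $A\cup B_L$, and $[0,n+ML]$ is good.
Indeed, the density condition holds for $j\le|I_L|$ because $I_L$ is good, for
$|I_L|<j\le ML$ because $|B_L|\ge(M-2)L=\rho ML$, and then for $j>ML$ because
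$[0,n]$ is good. Thus $N=n$ requires that all $k(n)$ values of $L$ fail.

Examine these values one after the other, revealing first the edges inside $I_L$
and then those between $A$ and $B_L$. None of these edges has been revealed
before. It remains to show that, given everything revealed earlier, each $L$
fails with probability at most $1/(2M)$.

A vertex $y\in I_L$ belongs to $B_L$ whenever $[y,n+ML]$ is good. By the
induction hypothesis, $|I_L\setminus B_L|$ therefore has conditional mean at most
$\delta(M-1)L$, and $I_L$ is bad with conditional probability at most $\delta$.
By Markov's inequality, (a) fails with probability at most $\delta M\le1/(4M)$.

Suppose now that (a) holds, and let $y=n+s\in B_L$. On $[0,n]$, the function
$x\mapsto(y-x)^{-2}$ is positive and increasing, so it is a positive combination
of the indicators of the intervals $(n-j,n]$. Since $[0,n]$ is good,
\[
\sum_{x\in A}\frac1{(y-x)^2}\ge\rho\sum_{x=0}^n\frac1{(y-x)^2}
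\ge\rho\Big(\frac1s-\frac1{n+1}\Big).
\]
As $y$ ranges over $B_L$, $s$ takes at least $(M-2)L$ values in $(L,ML]$. Using
$ML\le n+1$, we obtain
\begin{equation}\label{eq:energy}
K(A,B_L)\ge\beta\rho\Big(\sum_{s=2L+1}^{ML}\frac1s-1\Big)
\ge\beta\rho\Big(\log\frac M3-1\Big)\ge\beta\rho\log\frac M9 .
\end{equation}
By (P1) and \eqref{eq:M}, (b) then fails with probability at most $1/(4M)$. This
proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perco}(i)]
Let $\lambda\ge\log(16qM^3)$, so that Lemma~\ref{lem:good} applies. Every $t\ge0$
belongs to $\mathcal C_0$ with probability at least $1-\delta$. By Fatou's lemma,
with probability at least $1-\delta$ infinitely many of them do. Hence
$\theta\ge1-4Mq\,e^{-\lambda}>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:perco}(ii)}\label{sec:ii}

In an interval of length $n$, cutting the long paths at a given point costs about
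$n^{-\beta\theta^2}$, and there are $n$ points to choose from. If $\theta>0$,
cuts are rare at large scales, so that these choices behave almost like disjoint
events. This will force $\beta\theta^2\ge1$.

Fix $R\ge1$ and put $\theta_R:=\P[|\mathcal C_0|>R]$, which decreases to $\theta$
as $R\to\infty$. Let $W$ be a finite interval. A \emph{bridge in $W$} is the
middle edge of an open self-avoiding path of $2R+1$ edges inside $W$. An edge
$\{x,y\}$ \emph{covers} $t$ if $x<t\le y$. A vertex $t\in W$ is a \emph{cut point
of $W$} if no bridge in $W$ covers it. It is then also a cut point of every
subinterval of $W$ that contains it.

A \emph{window} is an interval whose cardinality is a multiple of $3$. It is
\emph{cut} if it has a cut point in its middle third, which is a decreasing local
event. Let $w(\ell)$ be the probability that a window with $3\ell$ vertices is
cut.

\begin{lemma}\label{lem:rare}
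If $\theta>0$, then $w(\ell)\to0$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
Put $h:=\ell/(2R+2)$ and assume that $h\ge1$. Let $F$ be the event that the
windows $[-3\ell,0)$ and $[0,3\ell)$ are both cut, and that every edge of length
greater than $h$ with an endpoint in one of them is closed. The couplings of
these long edges add up to at most $6\ell\cdot2\beta\cdot2/h=48\beta(R+1)$.
Applying (P2) and (P3) with finitely many of them and passing to the limit, we
get
\[
\P[F]\ge e^{-48\beta(R+1)}\,w(\ell)^2 .
\]

On $F$, let $s\in[-2\ell,-\ell)$ and $t\in[\ell,2\ell)$ be cut points of the two
windows. Suppose that an infinite open self-avoiding path starts in
$(-\ell/2,\ell/2)$. Its first edge leaving $[s,t)$ covers some $u\in\{s,t\}$.
This edge and the steps of the path at most $R$ before or after it stay within
distance $(R+1)h=\ell/2$ of $u$. They are thus inside the window containing $u$,
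and they do not reach the starting point. So this edge is a bridge in that
window, a contradiction.

By (P2), all degrees are almost surely finite, so every vertex of an infinite
cluster starts an infinite self-avoiding path. Hence $\P[F]$ is at most the
probability that no infinite cluster meets $(-\ell/2,\ell/2)$. This tends to $0$,
since by ergodicity an infinite cluster exists almost surely.
\end{proof}

For $t\in W$, let $\mathcal F_t$ be generated by the edges inside $W$ that do not
cover $t$.

\begin{lemma}\label{lem:cost}
There is a function $H(n)=(\beta\theta_R^2+o(1))\log n$ such that, for every
finite interval $W$ and every $t\in W$, the variable
$X_t:=-\log\P[t\text{ is a cut point of }W\mid\mathcal F_t]$ satisfies
$\E[X_t]\le H(|W|)$.
\end{lemma}

\begin{proof}
Let $e=\{x,y\}$ range over the edges inside $W$ that cover $t$, and put
$\pi_e:=\P[e\text{ is a bridge in }W\mid\mathcal F_t]$. By (P2), $\pi_e\le p_e$.
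By (P3) and the convexity of $u\mapsto-\log(1-u)$ on $[0,p_e]$,
\[
X_t\le-\sum_e\log(1-\pi_e)\le\sum_e K_e\,\frac{\pi_e}{p_e}.
\]
If $e$ is a bridge, then $e$ is open and, after its removal, the clusters of $x$
and $y$ in $W$ both have more than $R$ vertices. So (P2) gives
$\E[\pi_e]\le p_e\,\P[|\mathcal C_x|>R,\ |\mathcal C_y|>R]$. Since $d$ edges of
length $d$ cover $t$,
\[
\E[X_t]\le H(|W|),\qquad\text{where }
H(n):=\sum_{d=1}^n d\,K_{0,d}\;\P[|\mathcal C_0|>R,\ |\mathcal C_d|>R].
\]
Finally, $dK_{0,d}=\beta/d$ for $d\ge2$, and the last probability tends to
$\theta_R^2$ by (P4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perco}(ii)]
Assume that $\theta>0$ and fix an integer $D\ge2$. A window has \emph{level} $k$
if it has $3(3D)^k$ vertices. For $k\ge1$, its middle third splits into $D$
windows of level $k-1$, which we call its \emph{children}. Starting from a window
$W$ of level $j$, this produces a tree with $D^j$ leaves of level $0$. Let $T$ be
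the set of their midpoints.

A point $t\in T$ lies in the middle third of each of the windows
$W=W_j\supset\dots\supset W_0$ of the tree that contain it. For $k<j$, let $z_k$
be the number of siblings of $W_k$ (other than $W_k$) that are cut, and put
$Z_t:=z_0+\dots+z_{j-1}$. Each sibling lies on one side of $t$, so $Z_t$ is
$\mathcal F_t$-measurable. By Lemma~\ref{lem:rare},
\[
\E[Z_t]\le D\sum_{k<j}w\big((3D)^k\big)=o(j)\qquad\text{as }j\to\infty .
\]

Given the configuration, walk down the tree from $W$, moving to a uniformly
chosen cut child for as long as there is one. If $t\in T$ is a cut point of $W$,
then all the $W_k$ are cut, and the walk reaches $W_0$ with probability
$\prod_{k<j}(1+z_k)^{-1}\ge e^{-Z_t}$. The walk reaches at most one leaf, so
\begin{equation}\label{eq:kraft}
\sum_{t\in T}\ind_{\{t\text{ is a cut point of }W\}}\,e^{-Z_t}\le1 .
\end{equation}
Take expectations, conditioning the term indexed by $t$ on $\mathcal F_t$.
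Jensen's inequality and Lemma~\ref{lem:cost} give
\[
1\ge\sum_{t\in T}\E\big[e^{-X_t-Z_t}\big]
\ge D^j\exp\big(-\beta\theta_R^2\,j\log(3D)-o(j)\big).
\]
Letting $j\to\infty$ yields $\beta\theta_R^2\ge\log D/\log(3D)$. We conclude by
letting $D\to\infty$ and then $R\to\infty$.
\end{proof}

\section{Long-range FK percolation and the Ising and Potts models}\label{sec:FK}

\subsection{Statement of the results}

Let $q\ge1$ and let $S\subset T$ be finite subsets of $\Z$. On the edges inside
$T$ that have an endpoint in $S$, the wired Fortuin--Kasteleyn measure
\cite{FK72} is
\[
\phi_{S,T}[\omega]\ \propto\ q^{\kappa(\omega)}
\prod_{e\text{ open}}p_e\prod_{e\text{ closed}}(1-p_e),
\]
where $\kappa(\omega)$ counts the clusters once all the vertices of
$T\setminus S$ have been identified. We use three standard facts about FK
measures on finite graphs \cite[Chapters 3 and 4]{Gri06}. Conditioning on the
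states of some edges gives the FK measure of the graph in which the closed ones
are deleted and the open ones contracted. Increasing events are positively
correlated (the FKG inequality). The probability of an increasing event can only
grow when edges are added or vertices are identified.

By this monotonicity, the weak limits $\phi_S:=\lim_{T\uparrow\Z}\phi_{S,T}$ and
$\phi:=\lim_{S\uparrow\Z}\phi_S$ exist and do not depend on the exhausting
sequences. In particular, $\phi$ is translation invariant. Set
$\theta(q,\beta,\lambda):=\phi[|\mathcal C_0|=\infty]$.

\begin{theorem}\label{thm:FK}
Let $q\ge1$.
\begin{itemize}
\item[(i)] If $\beta>1$, then $\theta(q,\beta,\lambda)>0$ for all sufficiently
large $\lambda$.
\item[(ii)] For all $\beta,\lambda>0$, either $\theta(q,\beta,\lambda)=0$ or
$\beta\,\theta(q,\beta,\lambda)^2\ge1$.
\end{itemize}
\end{theorem}

Aizenman, Chayes, Chayes and Newman \cite{ACCN88} proved (ii), as well as (i) for
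$\beta>q$. The full range in (i) is due to Imbrie and Newman \cite{IN88}. In the
notation of \cite{ACCN88}, the theorem implies that $\beta^*(q)=1$.

For an integer $q\ge2$, let $\mu$ be the infinite-volume $q$-state Potts measure
with weight $\exp(\sum_{x<y}K_{x,y}\ind_{\sigma_x=\sigma_y})$ and boundary
condition $1$; the case $q=2$ is the Ising model. Its magnetization
$m(q,\beta,\lambda):=(q\,\mu[\sigma_0=1]-1)/(q-1)$ equals
$\theta(q,\beta,\lambda)$ by the FK representation \cite{ACCN88}. This gives the
following.

\begin{corollary}
Let $q\ge2$ be an integer.
\begin{itemize}
\item[(i)] If $\beta>1$, then $m(q,\beta,\lambda)>0$ for all sufficiently large
$\lambda$.
\item[(ii)] For all $\beta,\lambda>0$, either $m(q,\beta,\lambda)=0$ or
$\beta\,m(q,\beta,\lambda)^2\ge1$.
\end{itemize}
\end{corollary}

\subsection{Proof of Theorem~\ref{thm:FK}(i)}

Section~\ref{sec:i} uses only (P1), which we now check for $\phi$. Let $A$, $B$
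and $\eta$ be as in (P1), and work under $\phi_{S,T}$ with $S$ large. Condition on
all the edges except those between $A$ and $B$, in a way compatible with $\eta$.
Since $A$ and $B$ are each connected, $\kappa(\omega)$ takes the same value
whenever at least one of the remaining edges is open. When they are all closed,
it is either unchanged or larger by one. With $r:=e^{-K(A,B)}$, the probability
that they are all closed is therefore
\begin{equation}\label{eq:FK}
r\qquad\text{or}\qquad\frac{qr}{1-r+qr}.
\end{equation}
Both numbers lie in $[r,qr]$. Averaging gives (P1) for $\phi_{S,T}$. Taking $A$
and $B$ to be singletons in \eqref{eq:FK} shows that $\phi[\eta]>0$ for every
$\eta$, so inequalities between conditional probabilities of local events pass to
the limit $\phi$.\qed

\begin{remark}
The argument does not depend on the boundary condition, and the infinite cluster
it produces lies in the half-line $[0,\infty)$. For $0<q<1$, both numbers in
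\eqref{eq:FK} are at most $r$, so (P1) holds with constant $1$. Hence (i) holds
for every $q>0$ and every weak limit of finite-volume FK measures; the range
$q<1$ was also noted in \cite{DGT24}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:FK}(ii)}

By Section~\ref{sec:ii}, it suffices to check (P2)--(P4) for $\phi$. Property
(P2) is the lower bound $r$ on \eqref{eq:FK} for two singletons. Property (P3)
holds for $\phi_{S,T}$ by the FKG inequality for the conditioned measure. Both
pass to the limit.

It remains to prove mixing. Let $E$ and $F$ be increasing local events, let $F_d$
be the translate of $F$ by $d$, and let $S$ be a finite set such that $E$ depends
only on edges inside $S$. For $|d|$ large, $F_d$ depends only on edges with no
endpoint in $S$. Whatever the states of such edges, their effect is dominated by
that of identifying all the vertices outside $S$. Together with (P3), this gives
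\[
\phi[E]\,\phi[F]\le\phi[E\cap F_d]\le\phi_S[E]\,\phi[F].
\]
Letting $|d|\to\infty$ and then $S\uparrow\Z$, we find that
$\phi[E\cap F_d]\to\phi[E]\phi[F]$. The indicators of increasing local events
span a dense subspace of $L^2(\phi)$, so $\phi$ is mixing.\qed

\end{document}
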